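# A short proof of Goodman's theorem on abelian varieties with cyclic 2-torsion field, in sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety of dimension $g$ whose 2-torsion field has prime degree $p=2g+1$. Over $\mathbb Q$ and over suitable imaginary quadratic fields, Goodman proved that the geometric endomorphism algebra of $A$ is a proper subfield of $\mathbb Q(\zeta_p)$, with possible exceptions for six primes $p$. We give a short proof that treats all the ground fields at once and does not use the Baker–Heegner–Stark theorem. It shows that exceptions occur only for $p=7$ over $\mathbb Q(\sqrt{-7})$. In particular there are none over $\mathbb Q$.

## 1. Introduction

For an abelian variety $A$ over a number field $K$, write $\operatorname{End}^0(A)=\operatorname{End}(A_{\overline K})\otimes\mathbb Q$. Let $h_K$ be the class number of $K$.

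Zarhin showed that a large Galois group of the 2-torsion field restricts $\operatorname{End}^0(A)$; see for example [Za]. Goodman [Go1] obtained restrictions from a single element of large prime order. He then proved the following result, of which I know no other proof or improvement.

**Theorem A** (Goodman [Go2, Theorem 1.1]). *Let $A/K$ have dimension $g\ge2$, and suppose that $p=2g+1$ is prime and $[K(A[2]):K]=p$. Suppose that $K=\mathbb Q$, or that $K$ is imaginary quadratic and $p\nmid h_K$. Then either*

- *$\operatorname{End}^0(A)$ is a proper subfield of $\mathbb Q(\zeta_p)$; or*
- *$p\in\{7,11,19,43,67,163\}$ and $A$ is isogenous over $\overline K$ to a power of an elliptic curve with complex multiplication (CM) by $\mathbb Q(\sqrt{-p})$.*

*In particular, for each $g$ there are only finitely many possibilities for $\operatorname{End}^0(A)$.*

We prove the following statement, which contains Theorem A.

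**Theorem B.** *Let $A/K$ have dimension $g\ge1$, and suppose that $p=2g+1$ is prime and $[K(A[2]):K]=p$. Suppose that $K=\mathbb Q$, or that $K$ is a quadratic field and $p\nmid 3h_K$. Then either*

**(a)** *$\operatorname{End}^0(A)$ is isomorphic to a proper subfield of $\mathbb Q(\zeta_p)$, and all endomorphisms of $A$ are defined over $K$; or*

**(b)** *$p=7$, $K=\mathbb Q(\sqrt{-7})$, and $A$ is isogenous over $\overline K$ to the cube of an elliptic curve with CM by $K$.*

Case (b) does occur (§4). The new parts of the statement are the exact determination of the exceptional pairs $(p,K)$, the field of definition in (a) for general $g$, and the inclusion of real quadratic fields.

### What is simpler

The proof in [Go2] splits according to whether $p$ divides the degree of the field of definition of the endomorphisms. It then treats $\mathbb Q$ and imaginary quadratic fields separately. It relies on:

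- two structure theorems [Go1, Theorems 2.5 and 2.9], whose proofs use Albert's classification and Schacher's theorem on maximal subfields of division algebras;
- the $\lambda$-adic representations attached to a field of endomorphisms;
- Shimura's results on reflex fields and primitive CM types;
- results of Fité and Guitart [FG] on powers of CM elliptic curves;
- the Baker–Heegner–Stark solution of the class number one problem.

We use none of these, and we assume no result of [Go1] or [Go2]. The key observation is that the whole Galois group fixes the *centre* of $\operatorname{End}^0(A)$. It therefore acts by inner automorphisms, so the trace of every endomorphism on the tangent space lies in $K$. Outside case (a), one such trace is a non-real element of $\mathbb Q(\zeta_p)$. This finishes the proof unless $K=\mathbb Q(\sqrt{-p})$. For that field, a degree count leads to the equation $x^2+py^2=8$.

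Several ideas are retained from Goodman's work:

- the inertia element of Step 1 and the use of auxiliary primes in Step 2 come from [Go2, §2];
- the use of non-ramification at 2 in Step 3 adapts the idea of [Go2, Theorem 1.2];
- the Skolem–Noether theorem is applied to an automorphism of order $p$ in [Go1, §2].

The trace in Step 5 is the classical one from the Shimura–Taniyama definition of the reflex field.

## 2. Notation and standard facts

Fix $\overline K\subset\mathbb C$ and put $G=\operatorname{Gal}(\overline K/K)$. Let $\Phi_n$ be the $n$-th cyclotomic polynomial. Put $D=\operatorname{End}^0(A)$. This is a finite-dimensional semisimple $\mathbb Q$-algebra acting faithfully on $H_1(A(\mathbb C),\mathbb Q)$. Let $Z$ be its centre.

Let $\rho_\ell$ be the representation of $G$ on the Tate module $T_\ell$, and put $V_\ell=T_\ell\otimes_{\mathbb Z_\ell}\mathbb Q_\ell$. The map $D\otimes\mathbb Q_\ell\to\operatorname{End}(V_\ell)$ is injective [Mu, §19]. Under it, the action of $\sigma\in G$ on $D$ is given by
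$$\sigma(d)=\rho_\ell(\sigma)\,d\,\rho_\ell(\sigma)^{-1}.$$

We use basic class field theory, Dirichlet's theorem on primes in progressions, the Skolem–Noether theorem, and the following facts.

**(F1)** (Grothendieck [SGA7, Exp. IX, §3 and Théorème 4.3].) Let $\sigma$ lie in an inertia group at a prime of $K$ of residue characteristic $q$. For $\ell\ne q$, the characteristic polynomial of $\rho_\ell(\sigma)$ lies in $\mathbb Z[x]$ and is independent of $\ell$. Its roots are roots of unity.

**(F2)** (Bauer.) If all but finitely many primes $\ell\equiv1\pmod p$ split completely in a number field $F$, then $F$ embeds in $\mathbb Q(\zeta_p)$. This is [Co, Theorem 8.19], applied to the Galois closure of $F$.

The remaining two facts are needed only when $K=\mathbb Q(\sqrt{-p})$.

**(F3)** (Silverberg [Si, Theorem 2.4].) All endomorphisms of $A$ are defined over $K(A[4])$.

**(F4)** Let $K=\mathbb Q(\sqrt{-p})$, where $p>3$ is a prime with $p\equiv3\pmod4$, and let $\chi$ be the quadratic character of $K$. Then $h_K$ is odd [Co, Proposition 3.11]. If an elliptic curve $E$ has geometric endomorphism ring $\mathbb Z+f\mathcal O_K$, then [Co, Theorem 7.24 and Proposition 13.2]
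$$[\mathbb Q(j(E)):\mathbb Q]=h_K\prod_{\ell^e\parallel f}\ell^{e-1}\bigl(\ell-\chi(\ell)\bigr).$$
We call $f$ the *CM conductor* of $E$.

## 3. Proof of Theorem B

### Step 1. Some $\tau\in G$ has characteristic polynomial $\Phi_p$ on $V_\ell$ for every prime $\ell$ other than one odd prime $q$.

The extension $K(A[2])/K$ is cyclic of odd degree $p$. It is therefore unramified at infinity and at most tamely ramified above 2. If it were unramified elsewhere, $p$ would divide the ray class number of modulus $\prod_{\mathfrak p\mid2}\mathfrak p$. That number divides
$$h_K\prod_{\mathfrak p\mid 2}(N\mathfrak p-1),$$
which is $1$ for $K=\mathbb Q$, and is $h_K$ or $3h_K$ for quadratic $K$. This contradicts the hypothesis. Hence some inertia element $\tau_0$ above an odd prime $q$ has order $p$ on $A[2]$.

By (F1), the characteristic polynomial of $\rho_2(\tau_0)$ is a product of cyclotomic polynomials, of total degree $p-1$. Its reduction modulo 2 has a root of order $p$, so it has a factor $\Phi_n$ with $p\mid n$. Comparing degrees, it equals $\Phi_p$ or $\Phi_{2p}$. By (F1) again, $\tau=\tau_0^2$ has the required property.

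Note that $\tau$ generates $\operatorname{Gal}(K(A[2])/K)$. Also $\rho_2(\tau)^p=1$, so $\tau^p$ acts trivially on $D$.

### Step 2. The algebra $F=\{d\in D:\tau(d)=d\}$ is isomorphic to a subfield of $\mathbb Q(\zeta_p)$.

For $\ell\neq q$, the operator $\rho_\ell(\tau)$ has distinct eigenvalues, so everything that commutes with it is a polynomial in it. Thus
$$F\otimes\mathbb Q_\ell\ \subseteq\ \mathbb Q_\ell[\rho_\ell(\tau)]\ \cong\ \mathbb Q_\ell[x]/(\Phi_p).\tag{1}$$
Choose $\ell\ne q$ to be a primitive root modulo $p$. Then the right side is a field, so $F$ is a field. For every $\ell\neq q$ with $\ell\equiv1\pmod p$, the right side is $\mathbb Q_\ell^{\,p-1}$, so $\ell$ splits completely in $F$. Now apply (F2).

### Step 3. The centre $Z$ is a subfield of $F$, and $G$ acts on $D$ by inner automorphisms.

The algebra $Z$ is a product of number fields acting faithfully on $H_1(A(\mathbb C),\mathbb Q)$. It therefore has at most $2g<p$ homomorphisms to $\mathbb C$. The element $\tau$ permutes these with order dividing $p$, so it fixes each of them. Hence $Z\subseteq F$. In particular $Z$ is a field, Galois over $\mathbb Q$ and unramified at 2.

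Put $t=\rho_2(\tau)$. The ring $\mathbb Z_2[t]\cong\mathbb Z[\zeta_p]\otimes\mathbb Z_2$ is the integral closure of $\mathbb Z_2$ in $\mathbb Q_2[t]$. So (1) gives
$$\mathcal O_Z\subseteq\mathbb Z_2[t]\subseteq\operatorname{End}(T_2).$$

Let $\sigma\in G$ and $z\in\mathcal O_Z$. Modulo 2, the operator $\rho_2(\sigma)$ is a power of $t$, and so commutes with $z$. Therefore the element $(\sigma(z)-z)/2$ of $Z$ preserves $T_2$, and is thus integral at every prime above 2. In other words,
$$\sigma(z)\equiv z\pmod{2\mathcal O_Z}\qquad\text{for all }z\in\mathcal O_Z.$$
So $\sigma|_Z$ lies in an inertia group of $Z/\mathbb Q$ at 2, which is trivial.

Thus $G$ fixes $Z$ pointwise. Since $D$ is semisimple with centre a field, it is central simple over $Z$. The Skolem–Noether theorem gives the claim.

### Step 4. Either (a) holds, or $F$ contains a primitive $p$-th root of unity $\xi$.

By Step 3, $\tau$ acts on $D$ as conjugation by some $u\in D^\times$. Then $u\in F$, since $u$ commutes with itself. Also $u^p\in Z$, since $\tau^p$ acts trivially.

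If $u\in Z$, then $D=F$. So $D$ is a field, and $G$ acts trivially on it by Step 3. Then (a) holds unless $F\cong\mathbb Q(\zeta_p)$, in which case $\xi$ exists.

If $u\notin Z$, then $s(u)\ne u$ for some $s\in\operatorname{Gal}(F/Z)$, because $F/Z$ is Galois by Step 2. The element $\xi=s(u)/u$ satisfies $\xi\neq1$ and $\xi^p=1$.

*From now on we assume that $\xi$ exists, and we prove (b).*

### Step 5. We have $K=\mathbb Q(\sqrt{-p})$ with $p\equiv3\pmod4$, and $A$ is isogenous over $\overline K$ to a power of an elliptic curve with CM by $K$.

Write $A(\mathbb C)=W/\Lambda$, where $W=\operatorname{Lie}(A)\otimes_K\mathbb C$. The characteristic polynomial of $\xi$ on the $(p-1)$-dimensional space $\mathbb Q\Lambda$ is $\Phi_p$, and $\Lambda\otimes\mathbb C\cong W\oplus\overline W$. So the eigenvalues of $\xi$ on $W$ are simple, and they are the numbers $\zeta_p^a$ for $a$ in a set $S$ with
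$$\mathbb F_p^\times=S\sqcup(-S).$$
Put
$$\eta=\operatorname{tr}(\xi\mid W)=\sum_{a\in S}\zeta_p^a .$$

Let $\sigma\in G$. In a $K$-basis of $\operatorname{Lie}(A)$, the matrix of $\sigma(\xi)$ is obtained by applying $\sigma$ to the entries of the matrix of $\xi$. By Step 3, $\sigma(\xi)$ is conjugate to $\xi$ in $D$. Hence
$$\sigma(\eta)=\operatorname{tr}(\sigma(\xi)\mid W)=\eta,$$
and so $\eta\in K$.

The primitive $p$-th roots of unity are linearly independent over $\mathbb Q$. Thus the automorphism $\zeta_p\mapsto\zeta_p^b$ fixes $\eta$ if and only if $bS=S$. Taking $b=-1$ shows that $\eta$ is not real. Since $[K:\mathbb Q]\le2$, the field $K=\mathbb Q(\eta)$ is an imaginary quadratic subfield of $\mathbb Q(\zeta_p)$. Therefore $p\equiv3\pmod4$ and $K=\mathbb Q(\sqrt{-p})$. By hypothesis, $p\ne3$.

It also follows that $S$ is stable under the group $Q$ of squares in $\mathbb F_p^\times$, so $S$ is a coset of $Q$. The element $\sum_{b\in Q}\xi^b$ of $D$ therefore acts on every eigenline of $\xi$ in $W$ as multiplication by $\eta$. Hence $\mathbb Q\Lambda$ is a $K$-subspace of $W$, of dimension $g$.

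A $K$-basis of $\mathbb Q\Lambda$ spans $W$ over $\mathbb C$, so it is a $\mathbb C$-basis of $W$. In this basis $\Lambda$ is commensurable with $\mathcal O_K^{\,g}$. Thus $A$ is isogenous to $(\mathbb C/\mathcal O_K)^g$ over $\mathbb C$, and hence over $\overline K$.

### Step 6. We have $p=7$.

Put $M=K(A[4])$. The kernel of $\mathrm{GL}_{2g}(\mathbb Z/4)\to\mathrm{GL}_{2g}(\mathbb Z/2)$ is a 2-group, so $[M:\mathbb Q]=2^mp$ for some $m$. By Step 5, some endomorphism of $A$ has as its image an elliptic curve $E$ with CM by $K$. By (F3), $E$ is defined over $M$. So are all the points of $E[2]\subseteq A[2]$.

We claim that some elliptic curve over $M$ has CM by $K$ and even CM conductor. If the CM conductor $f$ of $E$ is even, take $E$. Otherwise the endomorphism $\alpha=f(1+\sqrt{-p})/2$ of $E$ has odd trace, so it is not a scalar on $E[2]$. Choose $P\in E[2]$ with $\alpha P\notin\langle P\rangle$. No odd multiple of $\alpha$ preserves $\langle P\rangle$, so none descends to $E/\langle P\rangle$. This quotient therefore has even CM conductor, and it is defined over $M$.

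The $j$-invariant of the curve just found lies in $M$. By (F4),
$$(2-\chi(2))\,h_K\quad\text{divides}\quad 2^mp .$$
The left side is $h_K$ or $3h_K$. It is odd by (F4) and prime to $p$ by hypothesis, so it equals 1.

Thus 2 splits in $K$ and $h_K=1$. Hence 2 is the norm of some $(x+y\sqrt{-p})/2$ with $x,y\in\mathbb Z$, that is,
$$x^2+py^2=8 .$$
Since 8 is not a square, $y\neq0$ and $p\le8$. As $p>3$ and $p\equiv3\pmod4$, we get $p=7$ and $g=3$. Together with Step 5, this proves (b). $\qquad\blacksquare$

Theorem A follows at once, because $g\geq2$ gives $p\ne3$. Its finiteness assertion holds because $\mathbb Q(\zeta_p)$ has finitely many subfields and $D\cong \mathrm M_3(\mathbb Q(\sqrt{-7}))$ in case (b).

## 4. Two complements

**Corollary.** *Let $A/\mathbb Q$ have dimension $g$, and suppose that $p=2g+1$ is prime and $[\mathbb Q(A[2]):\mathbb Q]=p$. Then $A$ is absolutely simple, all its endomorphisms are defined over $\mathbb Q$, and $\operatorname{End}^0(A)$ embeds in $\mathbb Q(\zeta_p+\zeta_p^{-1})$.*

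*Proof.* Case (a) holds, which gives the first two assertions. The field $D$ then acts on the $g$-dimensional $\mathbb Q$-vector space $\operatorname{Lie}(A)$, so $[D:\mathbb Q]$ divides $g$. Every subfield of the cyclic extension $\mathbb Q(\zeta_p)/\mathbb Q$ of degree dividing $g$ lies in $\mathbb Q(\zeta_p+\zeta_p^{-1})$. $\blacksquare$

For $g=2$ this is [Go2, Corollary 1.3].

**Proposition.** *Case (b) of Theorem B occurs.*

*Proof.* We twist a power of a CM curve, a construction also used in [GK]. Let $K=\mathbb Q(\sqrt{-7})$. Since $h_K=1$, there is an elliptic curve $E/K$ with $\operatorname{End}_K(E)=\mathcal O_K$. The prime 2 splits in $K$ as $\mathfrak p\overline{\mathfrak p}$. So $E[2]=E[\mathfrak p]\oplus E[\overline{\mathfrak p}]$ is a sum of two $G$-stable groups of order 2, and $G$ acts trivially on it.

The ring $\mathbb Z[\zeta_7]$ is a free $\mathcal O_K$-module of rank 3. Multiplication by $\zeta_7$ therefore gives an element
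$$\gamma\in\mathrm{GL}_3(\mathcal O_K)=\operatorname{Aut}_K(E^3)\qquad\text{with}\qquad\Phi_7(\gamma)=0.$$
Since $\Phi_7(1)=7$ is odd, $\gamma$ has order 7 on $E^3[2]$.

Choose a continuous surjection $\psi:G\to\langle\gamma\rangle$, for example using the degree 7 subfield of $\mathbb Q(\zeta_{29})$. Let $A/K$ be the twist of $E^3$ by $\psi$. Then $G$ acts on $A[2]$ through $\psi$. Hence $[K(A[2]):K]=7$, while $A_{\overline K}\cong E^3_{\overline K}$. $\blacksquare$
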